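\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{idefn}[ithm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ddim}{\mathrm{dim}_{\mathrm{diag}}}
\newcommand{\tdim}{\mathrm{dim}_{\mathrm{tow}}}
\newcommand{\ftdim}{\mathrm{dim}_{\mathrm{ftow}}}
\newcommand{\dad}{\mathrm{dad}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\rng}{\mathsf{r}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\cross}{C(X)\rtimes_{\mathrm{r}}G}

\begin{document}

\title{Diagonal dimension via matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

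\begin{abstract}
Li, Liao and Winter proved that the diagonal dimension of a crossed product $\cross$, relative to $C(X)$, is at least the fine tower dimension of the action, and they bounded it from above in terms of tower dimension and the covering dimension of $X$. We give a short and elementary proof of both estimates, for all actions of countable groups on compact Hausdorff spaces.

The lower bound rests on one application of the Cauchy--Schwarz inequality to matrix coefficients. The same estimate yields freeness of the action and, for \'etale groupoids, the lower bound by dynamic asymptotic dimension. The upper bound is witnessed by an explicit pair of maps.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Rokhlin towers for an action $G\curvearrowright X$ give rise to matrix approximations of the crossed product $\cross$. In this way dimension theories for dynamical systems control the nuclear dimension of Winter and Zacharias; see \cite{WZ10,GWY17,Ker20}. To travel in the opposite direction, from approximations to towers, one needs approximations which respect the subalgebra $C(X)$. Li, Liao and Winter found the appropriate notion in \cite[Definition~2.1]{LLW}.

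Recall that $n\in A$ is a \emph{normaliser} of a sub-$\Cs$-algebra $D\subset A$ if both $nDn^*$ and $n^*Dn$ lie in $D$, and that a completely positive (c.p.) map has \emph{order zero} if it takes orthogonal positive elements to orthogonal ones.

\begin{idefn}\label{def:ddim}
Let $D\subset A$ be an abelian sub-$\Cs$-algebra. One writes $\ddim(D\subset A)\le d$ if the following holds. Given a finite set $\mathcal F\subset A$ and $\varepsilon>0$, one can find a finite dimensional $\Cs$-algebra $F=F^{(0)}\oplus\ldots\oplus F^{(d)}$, a maximal abelian $^*$-subalgebra $D_F\subset F$, and c.p.\ maps $\psi:A\to F$ and $\varphi:F\to A$ with these properties:
\begin{enumerate}
\item $\|\psi\|\le1$;
\item $\|\varphi\psi(a)-a\|<\varepsilon$ for $a\in\mathcal F$;
\item each restriction $\varphi^{(i)}:=\varphi|_{F^{(i)}}$ is contractive and has order zero;
\item $\psi(D)\subset D_F$;
\item $\varphi(v)$ normalises $D$ whenever $v^*v$ and $vv^*$ are minimal projections of $D_F$.
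\end{enumerate}
The \emph{diagonal dimension} is the least such $d$, or $\infty$ if there is none. We call $(F,D_F,\psi,\varphi)$ an \emph{approximation for $\mathcal F$ within $\varepsilon$}, and the indices $0,\ldots,d$ its \emph{colours}.
\end{idefn}

On the dynamical side, Kerr's \emph{tower dimension} counts the colours needed to cover $X$ by open towers so that each point lies deep inside one of them, and towers of equal colour are disjoint. For \emph{fine tower dimension} the levels must also be small (see Definition~\ref{def:tower}). These notions are linked by \cite[Theorem~5.4]{LLW}, the full form of Theorem~B of that paper. As usual, a superscript $+1$ adds one to a dimension.

\begin{ithm}[Li--Liao--Winter]\label{thm:B}
For every action of a countable discrete group $G$ on a compact Hausdorff space $X$,
\begin{align*}
\ftdim^{+1}(X,G)&\le\ddim^{+1}(C(X)\subset\cross)\\
&\le\tdim^{+1}(X,G)\cdot\dim^{+1}(X).
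\end{align*}
For totally disconnected $X$, the tower, fine tower and diagonal dimensions therefore coincide.
\end{ithm}

The purpose of this note is to give a simpler proof. The only earlier one known to us is that of \cite{LLW}; the recent computations for circle homeomorphisms in \cite{LW26}, for instance, quote the theorem from there. Besides textbook facts we need only the structure theorem for order zero maps from \cite{WZ09}. No result of \cite{LLW} is used.

\bigskip

The lower bound is the substantial half. In \cite{LLW} the approximating maps are first renormalised, so that the approximate multiplicative domain estimate of \cite[Lemma~3.5]{KW04} applies. Order zero functional calculus then produces isomorphisms between hereditary subalgebras, and these are shown to come locally from group elements. Finally the resulting towers are enlarged, and an operator norm argument by contradiction shows that the enlarged levels are still disjoint. Freeness of the action is a separate input, available from the structure theory in \cite[Section~2]{LLW}.

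We replace these steps by an inequality between numbers. Let $\theta_i$ be the part of $\varphi\psi$ which passes through $F^{(i)}$, put $h_i:=\theta_i(1)\in C(X)$, and let $z_i$ be the $g$-th Fourier coefficient of $\theta_i(u_g)$ at a point $x$. Then
\[
2|z_i|\le h_i(x)+h_i(gx),\qquad \sum\nolimits_i h_i\approx1,\qquad \sum\nolimits_i z_i\approx1 .
\]
So each of the inequalities is nearly an equality, and a colour which carries weight at $x$ has $z_i\neq0$ for \emph{every} $g$ such that $u_g$ is well approximated. This says that $x$ already lies deep inside a tower of that colour, and nothing has to be enlarged. In the case $gx=x$ it gives freeness.

One may regard this estimate as a scalar relative of \cite[Proposition~4.2]{Win12}, by which $\theta_i(a)$ is asymptotically $h_ia$. From \cite{LLW} we keep three ideas: levels are read off from the images of minimal projections, bases are split according to group elements, and smallness of levels follows by a pigeonhole argument.

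For the upper bound, \cite{LLW} follows Kerr's proof of \cite[Theorem~6.2]{Ker20} and factorises through homogeneous subalgebras. This requires permanence properties, Arveson's extension theorem, and the one-sided characterisation \cite[Proposition~2.3]{LLW}, which restores condition (4). We keep Kerr's staircase weights, but define $\psi$ by compressing regular representations, so that (4) is evident and those tools are not needed. Such compressions are standard in proofs of nuclearity (cf.\ \cite[Chapter~4]{BO08}). For circle homeomorphisms they are used in \cite{LW26}, together with order zero maps built from towers as in \cite{LT22}.

\bigskip

The estimate above is no harder for groupoids, and we prove it in that setting. It then takes only a few more lines to recover the other lower bound of Li, Liao and Winter, \cite[Theorem~6.7]{LLW}.

\begin{ithm}[Li--Liao--Winter]\label{thm:C}
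Every locally compact, Hausdorff, \'etale groupoid $\cG$ satisfies
\[
\dad(\cG)\le\ddim(C_0(\cG^{(0)})\subset\Cs_{\mathrm r}(\cG)).
\]
\end{ithm}

Section~\ref{sec1} contains two standard facts, and Section~\ref{sec2} the main estimate. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec3} and~\ref{sec4}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Coefficients and normalisers}\label{sec1}

\noindent
Let $\cG$ be a locally compact, Hausdorff, \'etale groupoid with unit space $X$ and with source and range maps $\src,\rng$; see \cite{Ren80} for background. Put $\cG_x:=\src^{-1}(x)$ and
\[
(D\subset A):=(C_0(X)\subset\Cs_{\mathrm r}(\cG)).
\]
The regular representation $\pi_x$ of $A$ on $\ell^2(\cG_x)$ is given in the standard basis by
\begin{equation}\label{eq:coeff}
\langle\pi_x(a)\xi_\beta,\xi_\gamma\rangle=a(\gamma\beta^{-1})
\end{equation}
for $a\in C_{\mathrm c}(\cG)$. In particular $\|a\|_\infty\le\|a\|$. So every $a\in A$ determines a function in $C_0(\cG)$, again written $a$, for which \eqref{eq:coeff} holds. Elements of $D$ vanish off $X$, and taking adjoints and products of matrices gives
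\[
a^*(\gamma)=\overline{a(\gamma^{-1})},\qquad (ab)(\gamma)=\sum\nolimits_{\alpha\beta=\gamma}a(\alpha)b(\beta).
\]

\begin{example}\label{ex:action}
For Theorem~\ref{thm:B} only the following case matters. Given an action $G\curvearrowright X$, let $\cG=G\times X$, where $(g,x)$ is an arrow from $x$ to $gx$ and $(g',gx)(g,x)=(g'g,x)$. Then $A=\cross$, the canonical unitary $u_g$ is the indicator function of $\{g\}\times X$, and $\pi_x$ acts on $\ell^2(G)$ by
\[
\pi_x(u_gf)\xi_s=f(sx)\,\xi_{gs}\qquad(f\in C(X),\ g,s\in G).
\]
The action is free exactly when $\cG$ is \emph{principal}, i.e., when units are the only arrows whose source and range agree.
\end{example}

The first lemma is the Cauchy--Schwarz inequality for c.p.\ maps.

\begin{lem}\label{lem:CS}
Let $\theta:A\to A$ be c.p., let $h\in A$ be positive, and let $a\in A$ be a contraction with $ha=a=ah$. For every arrow $\gamma$ from $x$ to $y$,
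\[
|\theta(a)(\gamma)|^2\le\theta(h)(x)\cdot\theta(h)(y).
\]
\end{lem}

\begin{proof}
The matrix
$\left(\begin{smallmatrix}h&a\\a^*&h\end{smallmatrix}\right)
=h^{1/2}\left(\begin{smallmatrix}1&a\\a^*&1\end{smallmatrix}\right)h^{1/2}$
is positive. Apply $\pi_x\theta$ to its entries, compress to the span of $(\xi_\gamma,0)$ and $(0,\xi_x)$, and take the determinant.
\end{proof}

The second goes back to Kumjian and Renault; cf.\ \cite{Kum86,Ren08}.

\begin{lem}\label{lem:normaliser}
If $\cG$ is principal and $n$ normalises $D$, then each $\cG_x$ contains at most one $\gamma$ with $n(\gamma)\ne0$.
\end{lem}

\begin{proof}
Let $f$ run through a net of positive contractions in $D$ with $f(x)=1$ and with supports shrinking to $x$. By principality, $\pi_x(f)$ tends strongly to the projection onto $\mathbb C\xi_x$. So the diagonal matrices $\pi_x(nfn^*)$ tend to $\big(n(\gamma)\overline{n(\beta)}\big)_{\gamma,\beta\in\cG_x}$, which is therefore diagonal as well.
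\end{proof}

\section{Diagonal dimension}\label{sec2}

\noindent
This section describes what a single approximation $(F,D_F,\psi,\varphi)$ of $(D\subset A)$, with colours $0,\ldots,d$, says about $\cG$. We set
\[
\delta:=\frac1{8(d+1)}.
\]

Let $P$ be the set of minimal projections of $D_F$, and $P^{(i)}:=P\cap F^{(i)}$. Write $p\sim q$ if $p,q\in P$ lie in the same simple summand of $F$, and call the equivalence classes \emph{blocks}. Choose a system of matrix units $(e_{pq})_{p\sim q}$ for $F$ with $e_{pp}=p$, and put
\[
n_{pq}:=\varphi(e_{pq}),\qquad f_p:=\varphi(p).
\]
These are contractive normalisers, and $n_{pq}^*=n_{qp}$. Since $D$ contains an approximate unit for $A$ and $f_pDf_p\subset D$, we have $f_p^2\in D$ and hence $f_p\in D$.

By \cite[Theorem~3.3]{WZ09}, a c.p.\ order zero map $\phi$ on a unital $\Cs$-algebra has the form $\phi(1)\varrho(\,.\,)$, where $\varrho$ is a $^*$-homomorphism into the multiplier algebra of the $\Cs$-algebra generated by the image of $\phi$, and the range of $\varrho$ commutes with $\phi(1)$. Thus for $v,v'\in F^{(i)}$ the product $\varphi(v)\varphi(v')$ depends only on $vv'$. In particular,
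\begin{align}
f_pf_q&=0&&\text{for distinct $p,q$ of the same colour},\label{eq:orth}\\
n_{op}n_{pq}&=n_{oq}f_q&&\text{for }o\sim p\sim q.\label{eq:mult}
\end{align}
Taking $o=q$ and evaluating at $x\in X$ gives
\begin{equation}\label{eq:column}
\sum\nolimits_{\gamma\in\cG_x}|n_{pq}(\gamma)|^2=f_q(x)^2 .
\end{equation}
Applied to $n_{pq}$ and to its adjoint, this shows that
\begin{equation}\label{eq:support}
n_{pq}(\gamma)\ne0\quad\Longrightarrow\quad f_q(\src(\gamma))>0\ \text{ and }\ f_p(\rng(\gamma))>0 .
\end{equation}

Fix a positive contraction $h\in D$ and write $\psi(h)=\sum_{p\in P}w_p\,p$, with $w_p\in[0,1]$. We say that $q\in P$ is \emph{heavy at $x$} if
\[
w_qf_q(x)>6\delta .
\]
Here is the main estimate. For actions one takes $h=1$, $a=u_g$ and $\gamma=(g,x)$; the point is that heaviness does not refer to $g$.

\begin{lem}\label{lem:key}
Let $a\in A$ be a contraction with $ha=a=ah$, and suppose that $\|\varphi\psi(h)-h\|<\delta$ and $\|\varphi\psi(a)-a\|<\delta$. Let $\gamma$ be an arrow from $x$ to $y$ with $a(\gamma)=1$.
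\begin{enumerate}
\item[\rm(i)] Some $q\in P$ is heavy at $x$.
\item[\rm(ii)] For every such $q$ there is $p\sim q$ with $n_{pq}(\gamma)\neq0$ and $w_p>\delta^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi^{(i)}$ be the component of $\psi$ in $F^{(i)}$, and put
\[
\theta_i:=\varphi^{(i)}\psi^{(i)},\qquad h_i:=\theta_i(h)=\sum\nolimits_{p\in P^{(i)}}w_pf_p,\qquad z_i:=\theta_i(a)(\gamma).
\]
By \eqref{eq:orth}, at most one summand of $h_i$ is nonzero at any given point. Evaluating $ha=a=ah$ at $\gamma$ gives $h(x)=h(y)=1$.

(i) We have $\sum_ih_i(x)>1-\delta\ge7/8$, so $h_i(x)>7\delta$ for some $i$.

(ii) By Lemma~\ref{lem:CS}, $|z_i|^2\le h_i(x)h_i(y)$. So every term on the left of
\[
\sum_{i=0}^d\big(h_i(x)+h_i(y)-2|z_i|\big)<2(1+\delta)-2(1-\delta)=4\delta
\]
is nonnegative, and hence less than $4\delta$. Let $i$ be the colour of $q$. Then $h_i(x)>6\delta$, and so $|z_i|>\delta$.

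Now $\theta_i(a)$ is a linear combination of the $n_{pq'}$ with $p\sim q'$ in $P^{(i)}$, so one of them is nonzero at $\gamma$. By \eqref{eq:support} and \eqref{eq:orth}, for this one we have $q'=q$ and $h_i(y)=w_pf_p(y)$. Thus $w_p\ge h_i(y)\ge|z_i|^2>\delta^2$.
\end{proof}

In a general groupoid, suitable elements $a$ are provided by \emph{bumps}, by which we mean $[0,1]$-valued functions in $C_{\mathrm c}(\cG)$ supported in an open bisection. A bump $a$ is a contraction, and $ha=a=ah$ as soon as $h$ equals $1$ on the source and the range of its support.

\begin{cor}\label{cor:principal}
If $\ddim(D\subset A)<\infty$, then $\cG$ is principal.
\end{cor}

\begin{proof}
Let $\gamma$ be an arrow from $x$ to $x$. Take a bump $a$ with $a(\gamma)=1$, an $h$ as just described, and an approximation for $\{a,h\}$ within $\delta$. Lemma~\ref{lem:key} gives $p\sim q$ with $n_{pq}(\gamma)\ne0$. By \eqref{eq:support} and \eqref{eq:orth}, $p=q$. Hence $n_{pq}\in D$, and $\gamma$ is a unit.
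\end{proof}

For principal groupoids, the matrix unit relations pass to the sets
\[
U_p:=\{x\in X\mid f_p(x)>\delta\},\qquad B_{pq}:=\{\gamma\in\cG\mid|n_{pq}(\gamma)|>\delta\}.
\]
Note that $B_{pq}$ is open and relatively compact, that $B_{pq}^{-1}=B_{qp}$, and that the $U_p$ of any one colour are pairwise disjoint.

\begin{lem}\label{lem:bisections}
Suppose $\cG$ is principal, and let $o\sim p\sim q$.
\begin{enumerate}
\item[\rm(i)] $\gamma\in B_{pq}$ if and only if $n_{pq}(\gamma)\ne0$ and $\src(\gamma)\in U_q$.
\item[\rm(ii)] The maps $\src:B_{pq}\to U_q$ and $\rng:B_{pq}\to U_p$ are bijections.
\item[\rm(iii)] $B_{op}B_{pq}\subset B_{oq}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:normaliser}, the sum in \eqref{eq:column} has at most one nonzero term. This gives (i) and the claim about $\src$; the claim about $\rng$ follows by inversion. For composable $\alpha\in B_{op}$ and $\beta\in B_{pq}$, the same lemma gives $(n_{op}n_{pq})(\alpha\beta)=n_{op}(\alpha)n_{pq}(\beta)\ne0$. So $n_{oq}(\alpha\beta)\neq0$ by \eqref{eq:mult}, and (iii) follows from (i).
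\end{proof}

\section{Topological dynamical systems}\label{sec3}

\noindent
We now prove Theorem~\ref{thm:B}. Let a countable discrete group $G$ act on a nonempty compact Hausdorff space $X$, and let $(D\subset A)$ be the pair $(C(X)\subset\cross)$ of Example~\ref{ex:action}. The following notions are Kerr's \cite[Section~4]{Ker20}, in the form of \cite[Definition~5.2]{LLW}, which does not need a metric.

\begin{defn}\label{def:tower}
Consider pairs $(V_j,S_j)$ with $V_j\subset X$ open and $S_j\subset G$ finite. A family of such pairs is a \emph{castle}, and its members are \emph{towers}, if the \emph{levels} $sV_j$, indexed by all $j$ and all $s\in S_j$, are pairwise disjoint.

One writes $\tdim(X,G)\le d$ if for each finite $E\subset G$ there is a finite family $(V_j,S_j)_{j\in J}$ which splits into $d+1$ castles (its colours), and whose levels $tV_j$ with $Et\subset S_j$ cover $X$. One writes $\ftdim(X,G)\le d$ if, moreover, all levels can be chosen to lie in members of any prescribed open cover.
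\end{defn}

As in \cite{LLW}, $\dim(X)\le c$ means that each finite open cover has a finite open refinement which splits into $c+1$ families of pairwise disjoint sets; cf.\ \cite[Proposition~1.5]{KW04}.

\begin{thm}\label{thm:main}
In this situation,
\begin{align}
\ftdim(X,G)&\le\ddim(D\subset A),\label{eq:lower}\\
\ddim^{+1}(D\subset A)&\le\tdim^{+1}(X,G)\cdot\dim^{+1}(X).\label{eq:upper}
\end{align}
If $X$ is totally disconnected, then
\[
\tdim(X,G)=\ftdim(X,G)=\ddim(D\subset A).
\]
\end{thm}

The last assertion follows from the two estimates, since then $\dim(X)=0$ and since $\tdim\le\ftdim$ by definition. We begin with the upper bound, which is independent of Section~\ref{sec2}.

\begin{proof}[Proof of \eqref{eq:upper}]
Suppose $d:=\tdim(X,G)$ and $c:=\dim(X)$ are finite. Our maps will satisfy $\|\varphi\psi\|\le(d+1)(c+1)$. So it suffices to approximate the elements $u_gf$, where $g$ lies in a finite symmetric set $E\ni e$ and $f$ lies in a finite set $\mathcal E\subset C(X)$ of contractions. Fix $N\ge1$, and take towers $(V_j,S_j)_{j\in J}$ as in Definition~\ref{def:tower} for the set $E^N$.

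\underline{Step 1: Weights.} For $s\in G$ put
\[
\lambda_j(s):=\tfrac1N\,\big|\{0\le m<N\mid E^ms\subset S_j\}\big| .
\]
Then $\lambda_j$ vanishes off $S_j$, and $\lambda_j(t)=1$ if $E^Nt\subset S_j$. For $g\in E$ we have $E^mgs\subset E^{m+1}s$, so by symmetry $|\lambda_j(gs)-\lambda_j(s)|\le1/N$.

The levels $tV_j$ with $\lambda_j(t)=1$ cover $X$. Shrink them to a closed cover and apply Urysohn's lemma. This gives continuous $b_j:X\to[0,1]$, vanishing off $V_j$, such that for each $x$ there are $j,t$ with $\lambda_j(t)=b_j(t^{-1}x)=1$. For $g\in E$ set
\[
H_g(x):=\sum_{j\in J}\sum_{s\in S_j}\lambda_j(gs)\lambda_j(s)\,b_j(s^{-1}x),\qquad H:=H_e\ge1 .
\]
At most $d+1$ of the numbers $b_j(s^{-1}x)$ in this sum are nonzero, so $\|H_g-H\|\le(d+1)/N$. Substituting $gs$ for $s$ shows that $H_{g^{-1}}(gx)=H_g(x)$. Thus $H_g(x)$ is within $(d+1)/N$ of both $H(x)$ and $H(gx)$, hence also of $R_g(x):=(H(x)H(gx))^{1/2}\ge1$. Therefore
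\begin{equation}\label{eq:ratio}
\|H_g/R_g-1\|\le(d+1)/N .
\end{equation}

\underline{Step 2: The maps.} Choose a finite cover $(O_k)_k$ of $X$ by nonempty open sets, split into $c+1$ disjoint families, such that each function
\[
x\longmapsto(f/R_g)(sx)\qquad\big(f\in\mathcal E,\ g\in E,\ s\in\textstyle\bigcup_jS_j\big)
\]
varies by at most $1/N$ on each $O_k$. Pick points $x_k\in O_k$ and a partition of unity $(\rho_k)_k$ subordinate to the cover. Let $F:=\bigoplus_{j,k}\mathcal B(\ell^2(S_j))$, with standard matrix units $e^{jk}_{s,t}$ and diagonal $D_F$. Define $\Lambda_j:\ell^2(S_j)\to\ell^2(G)$ by $\Lambda_j\xi_s:=\lambda_j(s)\xi_s$, and put
\[
\psi(a):=\bigoplus\nolimits_{j,k}\Lambda_j^*\,\pi_{x_k}(H^{-1/2}aH^{-1/2})\,\Lambda_j,\qquad
\varphi(e^{jk}_{s,t}):=u_s\,b_j\rho_k\,u_t^* .
\]
Then $\psi$ is c.p.\ and contractive, $\psi(D)\subset D_F$, and each $\varphi(e^{jk}_{s,t})$ is a normaliser.

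Colour the summand $(j,k)$ by the pair consisting of the colours of $j$ and of $k$. Within each of these $(d+1)(c+1)$ colours, the towers $(V_j\cap O_k,S_j)$ form a castle. So $e^{jk}_{s,t}\otimes b\mapsto u_sbu_t^*$ defines a $^*$-homomorphism on the corresponding direct sum of the algebras $\mathcal B(\ell^2(S_j))\otimes C_0(V_j\cap O_k)$. On this colour, $\varphi$ is the map $(v_{jk})\mapsto(v_{jk}\otimes b_j\rho_k)$ followed by that $^*$-homomorphism. Hence it is c.p., contractive and of order zero there.

\underline{Step 3: The error.} Let $g\in E$ and $f\in\mathcal E$. We have $H^{-1/2}u_gfH^{-1/2}=u_g\,(f/R_g)$. By the formula for $\pi_{x_k}$ in Example~\ref{ex:action}, $\varphi\psi(u_gf)=u_gf'$, where
\[
f'(x)=\sum_{j\in J}\sum_{s\in S_j}\lambda_j(gs)\lambda_j(s)\,b_j(s^{-1}x)\sum_k\rho_k(s^{-1}x)\,(f/R_g)(sx_k).
\]
The innermost sum is within $1/N$ of $(f/R_g)(x)$, so $\|f'-H_gf/R_g\|\le(d+1)/N$. With \eqref{eq:ratio} we obtain
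\[
\|\varphi\psi(u_gf)-u_gf\|\le2(d+1)/N,
\]
and $N$ was arbitrary.
\end{proof}

For the lower bound it remains to cut the sets $B_{pq}$ into pieces on which the group element is constant.

\begin{proof}[Proof of \eqref{eq:lower}]
Suppose $d:=\ddim(D\subset A)$ is finite. The action is free by Corollary~\ref{cor:principal}, so Lemma~\ref{lem:bisections} applies. Let $E\subset G$ be finite with $e\in E$, and let $\mathcal U$ be an open cover of $X$. Choose a partition of unity $\rho_1,\ldots,\rho_M$ subordinate to $\mathcal U$, and an approximation for
\[
\{u_g\mid g\in E\}\cup\{\rho_1,\ldots,\rho_M\}
\]
within $\delta^3/M$. We use the notation of Section~\ref{sec2}, with $h=1=u_e$.

\underline{Step 1: Castles.} In each block $Q$ fix an element $o$. For each map $\sigma:Q\to G$ put
\begin{align*}
V_\sigma&:=\{y\in X\mid(\sigma(p),y)\in B_{po}\text{ for all }p\in Q\},\\
S_\sigma&:=\{\sigma(p)\mid p\in Q,\ w_p>\delta^2\}.
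\end{align*}
The sets $V_\sigma$ are open. By Lemma~\ref{lem:bisections}(ii) they partition $U_o$, and for fixed $p\in Q$ the sets $\{\sigma(p)\}\times V_\sigma$ partition $B_{po}$. Applying $\rng$, we see that the sets $\sigma(p)V_\sigma$ partition $U_p$. The $U_p$ of one colour are pairwise disjoint, so the pairs $(V_\sigma,S_\sigma)$ coming from the blocks of one colour form a castle.

\underline{Step 2: The levels are small.} Each level lies in some $U_p$ with $w_p>\delta^2$. The $\psi(\rho_m)$ are positive elements of $D_F$ with sum $\psi(1)$, so one of them dominates $(w_p/M)\,p$. For this $m$ we have $\varphi\psi(\rho_m)\ge w_pf_p/M>\delta^3/M$ on $U_p$. Hence $\rho_m>0$ on $U_p$, and $U_p$ lies in a member of $\mathcal U$.

\underline{Step 3: Every point lies deep inside a tower.} Let $x\in X$. By Lemma~\ref{lem:key}(i) some $q$ is heavy at $x$. Let $Q\ni o$ be its block. Since $x\in U_q$, Step~1 gives $\sigma:Q\to G$ and $y\in V_\sigma$ with $x=ty$, where $t:=\sigma(q)$.

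Let $g\in E$. By Lemma~\ref{lem:key}(ii) for $a=u_g$, together with Lemma~\ref{lem:bisections}(i), there is $p\in Q$ with $w_p>\delta^2$ and $(g,x)\in B_{pq}$. Then
\[
(gt,y)=(g,x)(t,y)\in B_{pq}B_{qo}\subset B_{po}.
\]
The only arrow in $B_{po}$ with source $y$ is $(\sigma(p),y)$, so $gt=\sigma(p)\in S_\sigma$. Thus $x\in tV_\sigma$ and $t\in Et\subset S_\sigma$.

By compactness, finitely many levels $tV_\sigma$ with $Et\subset S_\sigma$ cover $X$. The towers to which they belong witness $\ftdim(X,G)\le d$ for $E$ and $\mathcal U$.
\end{proof}

\section{Groupoids}\label{sec4}

\noindent
Finally we return to the general setting of Section~\ref{sec1}, and to the invariant of Guentner, Willett and Yu.

\begin{defn}[{\cite[Definition~5.1]{GWY17}}]
One writes $\dad(\cG)\le d$ if, whenever $K\subset\cG$ is open and relatively compact, $\src(K)\cup\rng(K)$ can be covered by open sets $W_0,\ldots,W_d\subset X$ such that, for each $i$, the arrows of $K$ with source and range in $W_i$ lie in a relatively compact subgroupoid. The least such $d$ is the \emph{dynamic asymptotic dimension}.
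\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose $d:=\ddim(D\subset A)$ is finite, so that $\cG$ is principal by Corollary~\ref{cor:principal}. Let $K$ be given; we may assume $K=K^{-1}$. As $\overline K$ is compact, there are bumps $a_1,\ldots,a_M$ such that at each point of $K$ one of them equals $1$. Choose a positive contraction $h\in D$ with $ha_m=a_m=a_mh$ for all $m$, and an approximation for $\{h,a_1,\ldots,a_M\}$ within $\delta$.

Let $W_i$ be the open set of points at which some $q\in P^{(i)}$ is heavy. By Lemma~\ref{lem:key}(i), these sets cover $\src(K)=\rng(K)$. By Lemmas~\ref{lem:key}(ii) and~\ref{lem:bisections}(i), each arrow of $K$ with source in $W_i$ lies in the relatively compact set
\[
\mathcal H_i:=\bigcup\{B_{pq}\mid p,q\in P^{(i)},\ p\sim q\}.
\]
This set is closed under inversion. If arrows from two of its pieces $B_{op'}$ and $B_{pq}$ are composable, then $U_{p'}$ meets $U_p$, so $p'=p$ and the product lies in $B_{oq}$. Hence $\mathcal H_i$ is a subgroupoid.
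\end{proof}

\end{document}
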